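\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\dc}{d_{\mathrm c}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Optimal rates in the Erd\H{o}s--Kac theorem]{A coupling approach to optimal rates in the Erd\H{o}s--Kac theorem for additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

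\begin{abstract}
Let $X$ be a random tuple of integers with a positive level of distribution, and let $\psi$ be any vector-valued additive function. We show that $\psi(X)$ and its independent model lie at the same distance from the Gaussian law, up to constant factors and a term measuring $\psi$ on the large primes. This term cannot be removed. We also obtain (i) a comparison of the two laws on arbitrary Borel sets, (ii) Wasserstein bounds of every order and (iii) moderate deviations of Cram\'er type. As a consequence, the optimal rate $(\log\log x)^{-1/2}$ holds for the joint law of the numbers of prime factors of polynomials at integer or prime arguments, and for every Beatty sequence. The proofs use a coupling built from a lower bound sieve.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $J_n$ be uniform on $[n]=\{1,\dots,n\}$ and let $\psi$ be a real additive function. Put
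\[
c_1=\sup_p|\psi(p)|,\qquad c_s=\Big(\sum_p\sum_{j\ge2}\frac{|\psi(p^j)|^s}{p^j}\Big)^{1/s}\quad(s\ge2),
\]
\[
\mu_n=\sum_{p\le n}\frac{\psi(p)}{p-1},\qquad \sigma_n^2=\sum_{p\le n}\frac{p\,\psi(p)^2}{(p-1)^2}.
\]
Assuming that $c_1$ and $c_2$ are finite, Chen, Jaramillo and Yang \cite[Theorem 2.1]{CJY} bounded the Kolmogorov and $1$-Wasserstein distances from $(\psi(J_n)-\mu_n)/\sigma_n$ to the standard Gaussian law. Their bounds are explicit and of order $(c_1+c_2)/\sigma_n$. The proof depends on a representation which is particular to the uniform distribution.

Here we remove both assumptions on $\psi$, allow it to be vector-valued, and replace $J_n$ by any random tuple of integers to which a sieve applies. The resulting estimate is two-sided. It gives the optimal rate in several classical Erd\H{o}s--Kac laws for which, to our knowledge, that rate was not known.

\subsection{The number of prime factors}
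As usual, $\omega$ and $\Omega$ count prime factors without and with multiplicity.

\medskip\noindent\textit{The R\'enyi--Tur\'an rate}\\
Erd\H{o}s and Kac \cite{EK} proved that $\omega(J_n)$ is asymptotically Gaussian. R\'enyi and Tur\'an \cite{RT} obtained the optimal error $O((\log\log n)^{-1/2})$, conjectured by LeVeque, from the Dirichlet series of $z^{\omega}$.

\medskip\noindent\textit{The Kubilius model}\\
The multiplicities in $J_n$ of the primes up to $n^{1/u}$ are close in total variation to independent variables, with an error that decays rapidly in $u$ \cite{Ku,El,Te}. This model has been extended to other distributions in \cite{CJY2}, to shifted primes by Ford \cite{Fo}, and to sieve-theoretic sequences by Gorodetsky \cite{Gor}. To obtain a rate from it one must let $u\to\infty$ and discard the larger primes, which loses an unbounded factor. Harper's approach by Stein's method \cite{Ha} has the same loss.

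\medskip\noindent\textit{Other sequences}\\
Joint laws for polynomial values go back to Tanaka \cite{Ta}. Rates for polynomials along well distributed sequences were studied in \cite{TF}, and for the pair $(\omega(J_n),\omega(J_n+1))$ in \cite{Mg}. Charamaras and Richter \cite{CR} record the optimal rate in the bivariate theorem as an open problem. Andreevski \cite{An} has proved a local limit theorem for this pair along a set of scales of logarithmic density one. For all Beatty sequences, Yip \cite{Yi} obtained the error $O(\log\log\log x/\sqrt{\log\log x})$. In \cite[Section 9]{Yi} he raises the problem of the optimal rate, noting that the analytic method does not readily adapt.

\medskip\noindent\textit{Arratia's coupling}\\
Arratia \cite{Ar} coupled $J_n$ with the full independent model so that the expected number of inserted or deleted primes is $2+o(1)$. This gives the optimal $1$-Wasserstein rate. As observed in \cite{CJY}, it is not clear how to extract a Kolmogorov bound from it.

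\subsection{General additive functions}
For real $\psi$ and the uniform variable $J_n$, Fourier methods give Kolmogorov bounds without assuming that $\psi$ is bounded; see \cite[Chapter 20]{El}, \cite{Ms} and \cite{Mc}. Large deviations in that setting are treated in \cite{Ra}. These methods need mean values of multiplicative functions, which a sieve hypothesis does not provide.

\medskip\noindent\textit{The localized coupling approach}\\
We couple $X$ with its model so that the two factorizations agree up to $n^{1/U}$ and differ in $O(U)$ primes. The key point is that $U$ keeps an exponential tail when the model value of $\psi$ is confined to a small set (Theorem \ref{t:coupling}). The error $e^{-cu}$ of the Kubilius model is then multiplied by a concentration function, so $u$ need not tend to infinity. The sieve step is the usual proof of the Kubilius model, and the matching step is a variant of Goldstein's maximal coupling \cite{Gol}. The contribution of this paper is the localized tail bound and its consequences.

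\medskip
We now fix notation. Bold letters denote $k$-tuples, which are multiplied and divided coordinatewise. We write $v_p(\bx)\in\N_0^k$ for the tuple of $p$-adic valuations, $|\bv|=v_1+\dots+v_k$, and $\|\cdot\|$ for the Euclidean norm. A map $\psi:\N^k\to\R^m$ is \emph{additive} if
\[
\psi(\bx)=\sum_p\psi_p(v_p(\bx)),\qquad \psi_p(0)=0.
\]
An example is $\bx\mapsto(\omega(x_1),\dots,\omega(x_k))$.

Let $n\ge16$ and let $X$ be a random element of $[n]^k$. A \emph{model} is a family $(\xi_p)_{p\le n}$ of independent $\N_0^k$-valued variables. We define $M$ by $M_i=\prod_{p\le n}p^{\xi_{p,i}}$, and put
\[
S=\psi(M)=\sum_{p\le n}\psi_p(\xi_p).
\]
Fix $\kappa\ge\max(k,2)$. Our standing assumption is
\begin{enumerate}
\item[\textbf{(A)}] $\E e^{|\xi_p|/\kappa}\le1+\kappa/p$ for every prime $p\le n$.
\end{enumerate}
The fit of the model is measured by the sieve remainder
\[
R=\sum_{d_1\cdots d_k\le n^{1/\kappa}}2^{\omega(d_1)+\dots+\omega(d_k)}\,\big|\Pb[\bd\mid X]-\Pb[\bd\mid M]\big|,
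\]
where $\bd\mid X$ denotes divisibility. A positive level of distribution means that, for some $\kappa$, $R$ is smaller than every fixed power of $1/\log n$. The \emph{geometric model} has $k=1$ and $\Pb[\xi_p\ge j]=p^{-j}$. It satisfies \textbf{(A)} for $\kappa\ge3$, and for $X=J_n$ it has $R\ll n^{-2/3}\log n$.

We write $N$ for a standard Gaussian vector, $\Phi$ for the normal distribution function, $\dk$ for the Kolmogorov distance and $d_r$ for the $r$-Wasserstein distance. We also put
\[
\dc(Y,Y')=\sup\{|\Pb[Y\in B]-\Pb[Y'\in B]|:\ B\text{ a convex Borel set}\}.
\]
In dimension one, $\dk\le\dc\le2\dk$.

\section{Main Results}
Fix $b\ge0$. The size of $\psi$ on the large prime factors of $\bx$ is measured by
\[
\Lambda(\bx)=\max_{p\mid x_1\cdots x_k}\frac{\|\psi_p(v_p(\bx))\|}{|v_p(\bx)|}\Big(\frac{\log p}{\log n}\Big)^b,
\]
an empty maximum being $0$. Set
\[
\mathcal E(\ep)=\Pb[\Lambda(X)>\ep]+\Pb[\Lambda(M)>\ep]+R\log^2n,\qquad \delta=\inf_{\ep>0}\{\ep+\mathcal E(\ep)\}.
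\]
Unless stated otherwise, constants depend only on $\kappa,m,b$, and on $r,s$ where these occur.

\begin{theorem}\label{t:main}
Assume \textbf{(A)}. For every additive $\psi$ and every $\mu\in\R^m$,
\begin{equation}\label{e:main}
\dc(\psi(X)-\mu,N)+\delta\asymp\dc(S-\mu,N)+\delta.
\end{equation}
For $1\le r<s<\infty$ there is a constant $A$ such that
\begin{equation}\label{e:wass}
d_r(\psi(X),S)\ll\big(1+R(\log n)^A\big)\big(\|\Lambda(X)\|_{L^s}+\|\Lambda(M)\|_{L^s}\big).
\end{equation}
\end{theorem}

\begin{remark}
Since $\psi$ is arbitrary, any linear normalization can be absorbed in it. If $S$ has identity covariance, then \eqref{e:main} and \eqref{e:bentkus} below give the Berry--Esseen bound
\[
\dc(\psi(X)-\E S,N)\ll\sum_{p\le n}\E\|\psi_p(\xi_p)-\E\psi_p(\xi_p)\|^3+\delta.
\]
For $X=J_n$ and the geometric model, $\mathcal E(\ep)\ll n^{-1/2}+\sum p^{-j}$. Here the sum is over $p\le n$ and $j\ge1$ with $\|\psi(p^j)\|(\log p/\log n)^b>j\ep$.
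\end{remark}

The estimate \eqref{e:main} comes from a comparison which does not involve the Gaussian law. For $E\subset\R^m$ let $E^\ep=\{z:\operatorname{dist}(z,E)\le\ep\}$, and let $Q_Y(E)=\sup_z\Pb[Y\in E+z]$.

\begin{theorem}\label{t:transfer}
Assume \textbf{(A)}. For every additive $\psi$, every Borel set $B\subset\R^m$ and every $\ep>0$,
\[
|\Pb[\psi(X)\in B]-\Pb[S\in B]|\ll\min\big\{Q_S((\partial B)^\ep),\,Q_{\psi(X)}((\partial B)^\ep)\big\}+\mathcal E(\ep).
\]
\end{theorem}

For functions such as $\omega$ and $\Omega$ we also obtain relative errors.

\begin{theorem}\label{t:bounded}
Assume \textbf{(A)} and $\|\psi_p(\bv)\|\le|\bv|$ for all $p$ and $\bv$. Let $S$ have mean $\mu$ and covariance $\Sigma$, with all eigenvalues of $\Sigma$ at least $\kappa^{-1}\log\log n$. Put $Z=\Sigma^{-1/2}(\psi(X)-\mu)$ and fix $r\ge1$. There are positive constants $A,n_0,c$ such that, if $n\ge n_0$ and $R\le(\log n)^{-A}$, then
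\begin{equation}\label{e:BE}
\dc(Z,N)\ll(\log\log n)^{-1/2}.
\end{equation}
If moreover $m=1$ and $\sigma^2=\Sigma$, then $d_r(Z,N)\ll(\log\log n)^{-1/2}$ and
\begin{align}
\Pb[Z\ge z]&=\Pb[S\ge\mu+z\sigma]\Big(1+O\Big(\frac{1+z}\sigma\Big)\Big)&&(0\le z\le c\sigma),\label{e:cr1}\\
\Pb[Z\ge z]&=(1-\Phi(z))\Big(1+O\Big(\frac{1+z^3}\sigma\Big)\Big)&&(0\le z\le\sigma^{1/3}).\label{e:cr2}
\end{align}
\end{theorem}

In the setting of \cite{CJY} we obtain the following.

\begin{corollary}\label{c:unif}
Let $\psi:\N\to\R$ be additive with $c_1<\infty$ and $\sigma_n>0$, and put $Z_n=(\psi(J_n)-\mu_n)/\sigma_n$. Then, for $s\ge2$ and $1\le r<s$,
\[
\dk(Z_n,N)\ll\frac{c_1+c_2}{\sigma_n},\qquad d_r(Z_n,N)\ll\frac{c_1+c_s}{\sigma_n}.
\]
\end{corollary}

\begin{remark}
Unlike \cite{CJY}, we do not compute numerical constants. The order of the first bound in Corollary \ref{c:unif} is not new. For real $\psi$ and $X=J_n$, Fourier estimates can also be better than \eqref{e:main} when $\psi$ is unusually large on large primes. For $J_n$, what we add is the Wasserstein distances of higher order, the convex distance in $\R^m$, and Theorem \ref{t:transfer}.
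\end{remark}

In the next two results $x$ is a large integer and $\ell=\log\log x$.

\begin{corollary}\label{c:poly}
Let $F_1,\dots,F_k\in\Z[t]$ be nonconstant, irreducible over $\mathbb Q$ and pairwise coprime. Let $V_x$ be uniform on $[x]$ or on the primes in $[x]$. In the second case assume that no $F_i(0)$ vanishes. Put $X_i=\max(1,|F_i(V_x)|)$ and let $\nu_i\in\{\omega,\Omega\}$. Then
\[
\dc\bigg(\Big(\frac{\nu_i(X_i)-\ell}{\sqrt\ell}\Big)_{i\le k},\,N\bigg)\asymp\frac1{\sqrt{\log\log x}},
\]
with constants depending on the $F_i$. All conclusions of Theorem \ref{t:bounded} hold for each $\nu_i(X_i)$.
\end{corollary}

\begin{corollary}\label{c:beatty}
For all real $\alpha>0$ and $\beta$, with $\omega=0$ on nonpositive integers,
\[
\dk\Big(\frac{\omega(\lfloor\alpha J_x+\beta\rfloor)-\ell}{\sqrt\ell},N\Big)\asymp_{\alpha,\beta}\frac1{\sqrt{\log\log x}}.
\]
\end{corollary}

\begin{remark}
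Corollary \ref{c:poly} covers shifted primes, and with $F_1=t$, $F_2=t+1$ it settles the problem recorded in \cite{CR}. Corollary \ref{c:beatty} removes the factor $\log\log\log x$ from Yip's theorem. One might hope for a bound by the Lyapunov ratio alone, or for a comparison in total variation. Appendix \ref{s:sharp} shows that both are false under our hypotheses.
\end{remark}

Section \ref{s:aux} collects the tools and constructs the coupling. Theorems \ref{t:main} and \ref{t:transfer} are proved in Section \ref{s:main}, Theorem \ref{t:bounded} in Section \ref{s:bounded}, and the corollaries in Section \ref{s:cor}.

\section{Auxiliary results}\label{s:aux}
\subsection{Results from number theory}
Besides Mertens' estimates, we use the lower bound in the fundamental lemma of the sieve; see \cite[Lemma 6.3]{IK} or \cite[Theorem 19.1]{Ko}.

\begin{lemma}\label{l:FL}
For each $K\ge1$ there are $s_0$ and $C$ with the following property. Let $\mathcal Q$ be a set of primes not exceeding $y\ge2$, and let $s\ge s_0$. Let $g$ be multiplicative with $0\le g(p)\le\min(1/2,K/p)$ for $p\in\mathcal Q$. Then there are $\lambda_d\in[-1,1]$, supported on the squarefree $d\le y^s$ composed of primes in $\mathcal Q$, such that
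\[
\sum_{d\mid h}\lambda_d\le\1(\text{no }p\in\mathcal Q\text{ divides }h)\quad(h\in\N),\qquad
\sum_d\lambda_dg(d)\ge(1-Ce^{-s})\prod_{p\in\mathcal Q}(1-g(p)).
\]
\end{lemma}

\subsection{Normal approximation of independent sums}
Let $W=\sum Y_j$ be a finite sum of independent centred vectors in $\R^m$, and suppose that $W$ has identity covariance. Bentkus \cite{Be} proved that
\begin{equation}\label{e:bentkus}
\dc(W,N)\ll\sum\E\|Y_j\|^3.
\end{equation}
For $m=1$ and $r\ge1$ we have, by \cite{CS} and \cite{Bo} respectively,
\begin{equation}\label{e:one}
\dk(W,N)\ll\sum\E\min(Y_j^2,|Y_j|^3),\qquad d_r(W,N)\ll\Big(\sum\E|Y_j|^{r+2}\Big)^{1/r}.
\end{equation}
For convex $B$ we have $\Pb[N\in(\partial B)^\ep]\ll\ep$, by \cite[Section 3]{BR}. The set $(\partial B)^\ep$ is the difference of the nested convex sets $B^\ep$ and $\{z\in B:\operatorname{dist}(z,\partial B)>\ep\}$. Hence, for every random vector $Y$ and every $\mu$,
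\begin{equation}\label{e:shell}
Q_Y((\partial B)^\ep)\ll\ep+\dc(Y-\mu,N).
\end{equation}

\subsection{A one-sided Kubilius model}
Put
\[
\eta=\frac1{2\kappa},\qquad\theta=\frac1{4\kappa^2},\qquad c_0=\eta\theta,\qquad L=\Big\lfloor\frac{\log n}{\log2}\Big\rfloor+1.
\]
For an integer $u\ge1$ let $y_u=n^{1/u}$, and let $\bx^{(u)}$ be the tuple of $y_u$-smooth parts of $\bx$. Thus $X^{(1)}=X$, and $\bx^{(u)}=(1,\dots,1)$ for $u\ge L$. Define
\[
W_u=\big(M_1^{(u)}\cdots M_k^{(u)}\big)^{\eta/\log y_u},\qquad D_u=\sum_{y_u<p\le n}|\xi_p|.
\]
For $\ba$ in the support of $M^{(u)}$, let
\[
f_u(\ba)=\min\Big\{1,\frac{\Pb[X^{(u)}=\ba]}{\Pb[M^{(u)}=\ba]}\Big\}.
\]

\begin{lemma}\label{l:sieve}
For $1\le u\le L$ there is a function $\rho_u\ge0$ of $M$, with $\E\rho_u\le R$, such that
\[
1-f_u(M^{(u)})\le Ce^{-c_0u}W_u+\rho_u.
\]
\end{lemma}
\begin{proof}
We have $f_L=1$ and $W_u\ge1$. By enlarging $C$ we may therefore assume that $u<L$ and that $u$, and hence $n$, is large in terms of $\kappa$. Consider a value $\ba$ of $M^{(u)}$ and put $a=a_1\cdots a_k$. If $a>n^\theta$, then $e^{-c_0u}W_u\ge1$ and we take $\rho_u=0$. Suppose now that $a\le n^\theta$.

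Let $\mathcal Q_1$ consist of the primes $p\le y_u$ with $p\mid a$ or $p\le2\kappa^2$, and let $\mathcal Q_2$ consist of the other primes up to $y_u$. By \textbf{(A)}, $g(p):=\Pb[\xi_p\ne0]\le\kappa^2/p$. Apply Lemma \ref{l:FL} to $\mathcal Q_2$ with $y=y_u$ and $s=\theta u$, so that $y^s=n^\theta$. The function
\[
\Theta(\bx)=\1\big(v_p(\bx)=v_p(\ba)\text{ for all }p\in\mathcal Q_1\big)\sum_d\lambda_d\1(d\mid x_1\cdots x_k)
\]
satisfies $\Theta(\bx)\le\1(\bx^{(u)}=\ba)$. By independence,
\[
\E\Theta(M)\ge(1-Ce^{-\theta u})\Pb[M^{(u)}=\ba].
\]

By inclusion--exclusion, the first factor of $\Theta$ equals $\sum\pm\1(\ba\be'\mid\bx)$, where each $e_i'$ runs over the squarefree products of primes in $\mathcal Q_1$. Likewise, for squarefree $d$, we have $\1(d\mid x_1\cdots x_k)=\sum\pm\1(\be''\mid\bx)$, summed over the tuples $\be''$ with least common multiple $d$. The product $\be=\be'\be''$ determines $\be'$, $\be''$ and $d$. So $\Theta$ is a combination of the functions $\1(\ba\be\mid\bx)$, with coefficients in $[-1,1]$ and with squarefree $e_i\ll n^{2\theta}$. Since $(2k+1)\theta\le3/(4\kappa)$ and $n$ is large, $\prod a_ie_i\le n^{1/\kappa}$. It follows that
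\[
\Pb[X^{(u)}=\ba]\ge\E\Theta(X)\ge(1-Ce^{-\theta u})\Pb[M^{(u)}=\ba]-R(\ba),
\]
where $R(\ba)=\sum_{\be}|\Pb[\ba\be\mid X]-\Pb[\ba\be\mid M]|$, summed over these $\be$.

A tuple $\bd$ has at most $2^{\omega(d_1)+\dots+\omega(d_k)}$ factorizations $\ba\be$ with every $e_i$ squarefree. Thus $\sum_{\ba}R(\ba)\le R$, and we take $\rho_u=R(\ba)/\Pb[M^{(u)}=\ba]$ on $\{M^{(u)}=\ba\}$.
\end{proof}

\subsection{Reweighting the model}
Put $G_0=1$ and
\[
G_u=\sum_{j\ge u}e^{-c_0j}W_j+e^{-\eta u}e^{\eta D_u}\qquad(u\ge1).
\]
The next lemma shows that these weights cannot concentrate the law of $S$. We allow a change of measure for use in Section \ref{s:bounded}.

\begin{lemma}\label{l:weight}
Suppose that under a law $\Pb'$ the $\xi_p$ are independent and $\E'e^{\eta|\xi_p|}\le1+K/p$. Then, for every additive $\psi$, every Borel set $B$ and every integer $u\ge0$,
\[
\E'[G_u\1(S\in B)]\ll_{\kappa,K}e^{-c_0u}\,Q,\qquad\text{where }Q=\sup_z\Pb'[S\in B+z].
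\]
\end{lemma}
\begin{proof}
By Markov's inequality, $|\xi_p|\le\eta^{-1}\log(2+K)$ with probability at least $1/2$. So each $\xi_p$ has an atom of mass at least some $\pi_0=\pi_0(\kappa,K)>0$. For a set $I$ of primes up to $n$, let $S_I=\sum_{p\in I}\psi_p(\xi_p)$. Placing every $\xi_p$ with $p\in I$ at its atom shows that
\[
\sup_z\Pb'[S-S_I\in B+z]\le\pi_0^{-|I|}Q.
\]
Let $w_p\ge1$ be a function of $\xi_p$. Expand $\prod_pw_p=\sum_I\prod_{p\in I}(w_p-1)$, and in each term condition on $(\xi_p)_{p\in I}$. This gives
\begin{equation}\label{e:insert}
\E'\Big[\1(S\in B)\prod_pw_p\Big]\le Q\exp\Big(\pi_0^{-1}\sum_p\E'[w_p-1]\Big).
\end{equation}

For $W_j$, take $w_p=\exp(\eta|\xi_p|\log p/\log y_j)$ if $p\le y_j$, and $w_p=1$ otherwise. For $p\le y_j$, convexity gives $\E'[w_p-1]\le K\log p/(p\log y_j)$. The sum over $p$ is $O(K)$, so $\E'[W_j\1(S\in B)]\ll Q$.

For $e^{\eta D_u}$, the sum in \eqref{e:insert} is at most $K\sum_{y_u<p\le n}1/p\le K(\log u+O(1))$. So $\E'[e^{\eta D_u}\1(S\in B)]\ll u^{O(1)}Q$. The lemma follows because $c_0<\eta$.
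\end{proof}

\subsection{The localized coupling}
\begin{theorem}\label{t:coupling}
Assume \textbf{(A)}. One can construct $X$, $M$ and a variable $U\in\N$ on one probability space so that the following hold.
\begin{enumerate}
\item[(i)] Every prime in $\mathcal D=\{p\le n:v_p(X)\ne\xi_p\}$ exceeds $n^{1/U}$, and
\[
\sum_{p\in\mathcal D}(|v_p(X)|+|\xi_p|)\le(k+1)U.
\]
\item[(ii)] For every additive $\psi$, every Borel set $B$ and every integer $u\ge0$,
\begin{align}
\Pb[U>u,\ S\in B]&\le C\,\E[G_u\1(S\in B)]+RL\,\1(u<L)\label{e:G}\\
&\le C'e^{-c_0u}Q_S(B)+RL\,\1(u<L).\label{e:loc}
\end{align}
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Step I.} Given $M$, choose $T\in\{1,\dots,L\}$ with conditional distribution function
\[
\Pb[T\le u\,|\,M]=\min_{u\le j\le L}f_j(M^{(j)}).
\]
The right side is nondecreasing in $u$ and equals $1$ at $u=L$. By the definition of $f_u$,
\begin{equation}\label{e:dom}
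\Pb[T\le u,\ M^{(u)}=\ba]\le\Pb[X^{(u)}=\ba].
\end{equation}

\textbf{Step II.} Let $\nu$ be the law of $X$. We construct nonnegative measures $\nu_1,\dots,\nu_L$ on $[n]^k$ such that
\[
\nu_1+\dots+\nu_u\le\nu,\qquad\nu_u\{\bx:\bx^{(u)}=\ba\}=\Pb[T=u,\ M^{(u)}=\ba].
\]
Suppose that $\nu_j$ has been constructed for all $j<u$. For such $j$, $\bx^{(u)}$ is a function of $\bx^{(j)}$. Hence $\sum_{j<u}\nu_j$ gives mass $\Pb[T<u,\ M^{(u)}=\ba]$ to the fibre $\{\bx^{(u)}=\ba\}$. By \eqref{e:dom}, the measure $\nu-\sum_{j<u}\nu_j$ gives this fibre mass at least $\Pb[T=u,\ M^{(u)}=\ba]$. On each fibre, let $\nu_u$ be the multiple of this measure which has exactly that mass.

The measure $\sum_{u\le L}\nu_u$ has total mass $1$, so it equals $\nu$. Given $(M,T)$, sample $X$ from $\nu_T$ conditioned on the fibre $\{\bx^{(T)}=M^{(T)}\}$. Then $X$ has law $\nu$, and $X^{(T)}=M^{(T)}$.

\textbf{Step III.} Put $U=\max(T,D_T)$. Each $X_i\le n$ has at most $T$ prime factors above $y_T$, counted with multiplicity. This proves (i).

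For (ii), the case $u=0$ is trivial, so let $u\ge1$. Since $D_j$ is nondecreasing in $j$, the event $U>u$ forces $T>u$ or $D_u>u$. The first is impossible if $u\ge L$. If $u<L$, then Lemma \ref{l:sieve} gives
\[
\Pb[T>u\,|\,M]\le\sum_{u\le j\le L}\big(1-f_j(M^{(j)})\big)\le C\sum_{j\ge u}e^{-c_0j}W_j+\sum_{j\le L}\rho_j.
\]
Also $\1(D_u>u)\le e^{-\eta u}e^{\eta D_u}$. Multiplying by $\1(S\in B)$, which is a function of $M$, and taking expectations proves \eqref{e:G}. Lemma \ref{l:weight} then gives \eqref{e:loc}.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:transfer}}\label{s:main}
We work with the coupling of Theorem \ref{t:coupling}. For $p\in\mathcal D$ we have $\log n/\log p\le U$. Hence part (i) gives
\begin{equation}\label{e:diff}
\|\psi(X)-S\|\le(k+1)U^{b+1}\max\{\Lambda(X),\Lambda(M)\}.
\end{equation}
Let $\mathcal G=\{\Lambda(X)\le\ep,\ \Lambda(M)\le\ep\}$, $E=\partial B$ and $t_u=(k+1)(u+1)^{b+1}$. For $t\ge1$, a ball of radius $t\ep$ is covered by $O(t^m)$ balls of radius $\ep$. So, for any $Y$,
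\begin{equation}\label{e:cover}
Q_Y(E^{t\ep})\ll t^mQ_Y(E^\ep).
\end{equation}

\noindent\textbf{Step I.} If exactly one of $\psi(X)$ and $S$ lies in $B$, then the segment joining them meets $E$. On $\mathcal G\cap\{U=u+1\}$ this forces $S\in E^{t_u\ep}$. By \eqref{e:loc} and \eqref{e:cover},
\begin{align*}
|\Pb[\psi(X)\in B]-\Pb[S\in B]|&\le\Pb[\mathcal G^c]+\sum_{u\ge0}\Pb[U>u,\ S\in E^{t_u\ep}]\\
&\ll\Pb[\mathcal G^c]+RL^2+Q_S(E^\ep)\sum_{u\ge0}t_u^me^{-c_0u}\\
&\ll\mathcal E(\ep)+Q_S(E^\ep).
\end{align*}

\noindent\textbf{Step II.} Fix a constant $u$ with $C'e^{-c_0u}\le1/2$. For any $z$, split the event $\{S\in E^\ep+z\}$ according to whether $U>u$. By \eqref{e:loc} and \eqref{e:diff},
\[
\Pb[S\in E^\ep+z]\le\tfrac12Q_S(E^\ep)+RL+\Pb[\mathcal G^c]+\Pb[\psi(X)\in E^{(1+t_u)\ep}+z].
\]
Taking the supremum over $z$ and using \eqref{e:cover}, we find that
\[
Q_S(E^\ep)\ll Q_{\psi(X)}(E^\ep)+\mathcal E(\ep).
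\]
Together with Step I, this proves Theorem \ref{t:transfer}.

\medskip\noindent\textbf{Step III.} Apply Theorem \ref{t:transfer} to convex sets, use \eqref{e:shell}, and take the infimum over $\ep$. This gives
\[
\dc(\psi(X),S)\ll\delta+\min\{\dc(S-\mu,N),\,\dc(\psi(X)-\mu,N)\}.
\]
Both inequalities in \eqref{e:main} now follow from the triangle inequality.

For \eqref{e:wass}, take $B=\R^m$ in \eqref{e:loc} and sum over $u$. We get $\E U^a\ll_a1+RL^{a+1}$ for every $a\ge1$. Define $q$ by $1/q=1/r-1/s$. By \eqref{e:diff} and H\"older's inequality,
\[
\|\psi(X)-S\|_{L^r}\ll\|U^{b+1}\|_{L^q}\big(\|\Lambda(X)\|_{L^s}+\|\Lambda(M)\|_{L^s}\big).
\]
This proves \eqref{e:wass} with $A=(b+1)q+1$.\qed

\section{Proof of Theorem \ref{t:bounded}}\label{s:bounded}
\noindent\textbf{Step I.} Apply Theorem \ref{t:main} to $\Sigma^{-1/2}\psi$, with $b=0$. For this function $\Lambda\ll(\log\log n)^{-1/2}$ identically. By \textbf{(A)}, $\E|\xi_p|^q\ll_q1/p$ for every $q\ge1$. Hence the $q$th absolute moments of the normalized, centred summands of $S$ add up to $O_q((\log\log n)^{1-q/2})$. The bounds for $\dc$ and $d_r$ follow from \eqref{e:bentkus} and \eqref{e:one}.

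\medskip\noindent\textbf{Step II.} Let $m=1$, so that $\sigma^2\asymp\log\log n$. We use Cram\'er's change of measure. For $0\le\gamma\le\eta$ put $\phi(\gamma)=\log\E e^{\gamma S}$ and $d\Pb_\gamma=e^{\gamma S-\phi(\gamma)}d\Pb$. Under $\Pb_\gamma$ the $\xi_p$ are independent. By Jensen's inequality $\E e^{\gamma\psi_p(\xi_p)}\gg1$, and so
\[
\E_\gamma[e^{\eta|\xi_p|}-1]\ll\E[e^{2\eta|\xi_p|}-1]\le\kappa/p.
\]
Thus Lemma \ref{l:weight} applies to $\Pb_\gamma$. Moreover $\sum_p\E_\gamma|\xi_p|^3\ll\sigma^2$, which gives $|\phi'''(\gamma)|\ll\sigma^2$.

Let $t=\mu+z\sigma$, where $0\le z\le c\sigma$ and $c$ is small. By Taylor's formula, the equation $\phi'(\gamma)=t$ has a solution $\gamma=z/\sigma+O(z^2/\sigma^2)$ in $[0,\eta]$, and
\[
\sigma_\gamma^2:=\phi''(\gamma)=\sigma^2(1+O(z/\sigma)),\qquad
\Gamma:=e^{\phi(\gamma)-\gamma t}=e^{-z^2/2+O(z^3/\sigma)}.
\]
By \eqref{e:one}, under $\Pb_\gamma$ the variable $(S-t)/\sigma_\gamma$ is within $O(1/\sigma)$ of $N$ in Kolmogorov distance.

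Let $H(w)=e^{w^2/2}(1-\Phi(w))$. For $w\ge0$ we have $H(w)\asymp(1+w)^{-1}$ and $|H'(w)|\ll(1+w)^{-2}$. The function $y\mapsto e^{-wy}\1(y\ge0)$ has total variation at most $2$ and Gaussian mean $H(w)$. Since $\gamma\sigma_\gamma=z+O(z^2/\sigma)$, we obtain
\begin{equation}\label{e:tail}
\Pb[S\ge t]=\Gamma\,\E_\gamma[e^{-\gamma(S-t)}\1(S\ge t)]=\Gamma\big(H(z)+O(1/\sigma)\big).
\end{equation}
In particular $\Pb[S\ge t]\gg\Gamma/(1+z)$ if $c$ is small and $n$ is large.

\medskip\noindent\textbf{Step III.} Put $t_u=(k+1)(u+1)$. By \eqref{e:diff} and \eqref{e:G},
\[
|\Pb[\psi(X)\ge t]-\Pb[S\ge t]|\ll RL^2+\sum_{u\ge0}\E[G_u\1(|S-t|\le t_u)].
\]
Under $\Pb_\gamma$, the variable $S$ lies in any given interval of length $2t_u$ with probability $O(t_u/\sigma)$. By Lemma \ref{l:weight}, the $u$th term of the sum is at most
\[
\Gamma e^{\gamma t_u}\E_\gamma[G_u\1(|S-t|\le t_u)]\ll\Gamma e^{\gamma t_u-c_0u}\,t_u/\sigma.
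\]
If $c$ is small, then $(k+1)\gamma\le c_0/2$ and the sum is $O(\Gamma/\sigma)$. Also $\Gamma\ge(\log n)^{-O(1)}$, so $RL^2\ll\Gamma/\sigma$ if $A$ is large. Comparing with \eqref{e:tail} proves \eqref{e:cr1}. Finally, $\Gamma H(z)=(1-\Phi(z))e^{O(z^3/\sigma)}$, which gives \eqref{e:cr2}.\qed

\section{Proof of the corollaries}\label{s:cor}
\subsection{Uniform integers}
We use the geometric model and apply Theorem \ref{t:main} to $\psi/\sigma_n$. Write $S=S'+S''$, where
\[
S'=\sum_{p\le n}\psi(p)\xi_p,\qquad S''=\sum_{p\le n}\big(\psi(p^{\xi_p})-\psi(p)\xi_p\big).
\]
The sum $S'$ has mean $\mu_n$ and variance $\sigma_n^2$. For $q\ge2$, the $q$th absolute moments of its centred summands add up to $O_q(c_1^{q-2}\sigma_n^2)$. The summands of $S''$ vanish unless $\xi_p\ge2$. Since $\sum_p\sum_{j\ge2}j^sp^{-j}$ converges, the inequalities of H\"older and Rosenthal give $\|S''\|_{L^s}\ll c_1+c_s$. Hence, by \eqref{e:one},
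\[
d_r((S-\mu_n)/\sigma_n,N)\ll(c_1+c_s)/\sigma_n.
\]
Both $J_n$ and $M$ are divisible by $p^j$ with probability at most $p^{-j}$. With $b=0$, the two norms in \eqref{e:wass} are therefore at most $(c_1+c_s)/\sigma_n$. This proves the Wasserstein bound.

For the Kolmogorov bound put $\ep=(c_1+c_2)/\sigma_n$, which we may assume to be small. The variable $(S-\mu_n)/\sigma_n$ has mean $O(\ep)$ and standard deviation $1+O(\ep)$. Use the first bound in \eqref{e:one}, with third moments for the summands of $S'$ and second moments for those of $S''$. This gives $\dk((S-\mu_n)/\sigma_n,N)\ll\ep$.

Now take $b=1$. Only prime powers $p^j$ with $j\ge2$ can make $\Lambda$ exceed $\ep$. Splitting the primes at $\log n$, we get
\[
\mathcal E(\ep)\ll n^{-1/2}+\sum_{p\le n}\sum_{j\ge2}\frac1{p^j}\min\Big\{1,\frac{\psi(p^j)^2\log^2p}{(c_1+c_2)^2\log^2n}\Big\}\ll\frac1{\log n}.
\]
Since $\sigma_n^2\ll c_1^2\log\log n$, we have $\delta\ll\ep$. Corollary \ref{c:unif} follows from \eqref{e:main}.\qed

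\subsection{Polynomial values}
Choose $n\ge x$ of polynomial size in $x$ with all $X_i\le n$, and choose $\kappa$ so large that $n^{1/\kappa}\le x^{1/4}$. Let the $\zeta_p$ be independent and Haar distributed on $\Z_p$, or on $\Z_p^\times$ in the case of prime arguments. Put $\xi_{p,i}=v_p(F_i(\zeta_p))$.

The product $F=F_1\cdots F_k$ has no repeated root. By Nagell's theorem \cite{Na}, it has at most $C_F$ roots modulo any prime power. Hence $\Pb[|\xi_p|\ge j]\ll p^{-j}$, and \textbf{(A)} holds for large $\kappa$.

Let $q$ be the least common multiple of $\bd$. The conditions $d_i\mid F_i(t)$ select at most $C_F^{\omega(q)}$ residue classes modulo $q$. The probability $\Pb[\bd\mid M]$ is the proportion of classes, or of reduced classes, that are selected. Each $q$ arises from at most $\tau(q)^k$ tuples, where $\tau$ is the divisor function. For integer arguments this gives $R\ll x^{-1/2}$. For prime arguments it gives, for every $A$,
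\[
R\ll x^{-1/2}+\sum_{q\le x^{1/4}}\tau(q)^{O(1)}\max_{(a,q)=1}\Big|\frac{\pi(x;q,a)}{\pi(x)}-\frac1{\varphi(q)}\Big|\ll_A(\log x)^{-A}.
\]
The last step is the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}, with the divisor weight removed by the Cauchy--Schwarz and Brun--Titchmarsh inequalities. The term $x^{-1/2}$ accounts for non-reduced classes and for the zeros of $F$.

Let $\varrho_i(p)$ be the number of roots of $F_i$ modulo $p$. For all but finitely many $p$, the events $\{\xi_{p,i}\ge1\}$ are disjoint and have probabilities $\varrho_i(p)/p+O(p^{-2})$. The prime ideal theorem gives $\sum_{p\le n}\varrho_i(p)/p=\ell+O(1)$. So the model of $(\nu_i(X_i))_{i\le k}$ has mean $(\ell,\dots,\ell)+O(1)$ and covariance $\ell\,\mathrm{Id}+O(1)$, and Theorem \ref{t:bounded} applies. Dropping these $O(1)$ terms changes the approximating Gaussian law by $O(\ell^{-1/2})$ in total variation. This proves the upper bound in Corollary \ref{c:poly}.

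For the lower bound, $\nu_1(X_1)$ never lies in $(\lfloor\ell\rfloor,\lfloor\ell\rfloor+1)$. The corresponding slab has Gaussian measure $\gg\ell^{-1/2}$.\qed

\subsection{Beatty sequences}
The lower bound follows in the same way. For the upper bound put $Y=\lfloor\alpha J_x+\beta\rfloor$. By Dirichlet's theorem there are coprime $a,q\ge1$ with $q\le x^{1/2}$ and $|q\alpha-a|\le x^{-1/2}$. Set
\[
h=\sum_{p\mid a}\frac1p\ll\log\log\log x,\qquad\Delta=\sum_{p\mid a}\Big(\1(p\mid Y)-\frac1p\Big).
\]

\noindent\textbf{Step I.} For $t=t_0+qj$ we have
\[
\lfloor\alpha t+\beta\rfloor=aj+\lfloor\alpha t_0+\beta+(q\alpha-a)j\rfloor.
\]
As $t$ runs over one residue class modulo $q$ in $[x]$, the last term is monotone and takes at most $2+x^{1/2}/q$ values. Thus $[x]$ splits into at most $3x^{1/2}$ pieces, on each of which $\lfloor\alpha t+\beta\rfloor$ runs through an arithmetic progression of difference $a$. Discard the $O(1)$ nonpositive terms, and then the pieces with fewer than $x^{1/4}$ elements. The total probability discarded is $O(x^{-1/4})$.

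Condition on one of the remaining pieces. Then $\Delta$ is constant. Let $X$ be the largest divisor of $Y$ coprime to $a$, so that $\omega(Y)=\omega(X)+h+\Delta$. Take $n=\lceil\alpha x+|\beta|\rceil$ and $\kappa=10$. Let $\xi_p=0$ for $p\mid a$, and let $\xi_p$ be geometric otherwise. Every difference in the definition of $R$ is at most $x^{-1/4}$, so $R\ll x^{-1/10}$. The model of $\omega(X)$ has mean and variance $\ell-h+O(1)$. Since $h\ll\sqrt\ell$, \eqref{e:BE} shows that the conditional probability of $\{\omega(Y)\le\ell+z\sqrt\ell\}$ is $\Phi(z-\Delta/\sqrt\ell)+O(\ell^{-1/2})$.

Averaging over the pieces and applying Taylor's formula, we obtain
\begin{equation}\label{e:beatty}
\Pb[\omega(Y)\le\ell+z\sqrt\ell]=\Phi(z)+O\Big(\frac{1+|\E\Delta|}{\sqrt\ell}+\frac{\E\Delta^2}\ell\Big).
\end{equation}

\noindent\textbf{Step II.} Let $d\mid a$. Then $d$ divides $\lfloor\alpha t+\beta\rfloor$ exactly when $(\alpha t+\beta)/d$ lies in $[0,1/d)$ modulo $1$. Since $a/d$ is coprime to $q$, any $q$ consecutive values of $t$ give points within $x^{-1/2}\le1/q$ of $q$ equally spaced points on the circle. So $q/d+O(1)$ of them lie in this interval. As $q^2\le x$, it follows that $\Pb[d\mid Y]=1/d+O(1/q)$.

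Since $\omega(a)^2\ll a\ll q$, we conclude that
\[
|\E\Delta|\ll\omega(a)/q\ll1,\qquad\E\Delta^2\ll h+\omega(a)^2/q\ll\sqrt\ell.
\]
Corollary \ref{c:beatty} follows from \eqref{e:beatty}.\qed

\appendix
\section{Sharpness}\label{s:sharp}
Both examples use the geometric model, with $n$ large and $\ell=\log\log n$.

\medskip\noindent\textit{The term $\delta$ is necessary}\\
Let $x=\lfloor n^{1/3}\rfloor$, let $q\in(x,2x]$ be prime, and let $\ell^{-1/2}\le\ep\le1$. Put $X=qJ_x$ if $\omega(J_x)>\ell$, and $X=J_x$ otherwise. With $\kappa=6$, no modulus in $R$ is divisible by $q$, so $R\ll n^{-1/6}\log n$. Define $\psi(q^j)=\ep$, and $\psi(p^j)=\ell^{-1/2}$ for $p\ne q$.

Then $\delta\ll\ep$. Both the Lyapunov ratio of $S$ and $\dk(S-\sqrt\ell,N)$ are $O(\ell^{-1/2})$. However, $\psi(X)-\sqrt\ell$ never lies in $(0,\ep)$, so $\dk(\psi(X)-\sqrt\ell,N)\gg\ep$. Thus $\delta$ cannot be replaced by $o(\delta)$ in \eqref{e:main}, and the Lyapunov ratio alone does not bound the error.

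\medskip\noindent\textit{The parity obstruction}\\
Following Selberg, let $X$ be uniform on the integers in $[n]$ for which $\Omega$ is even. Take $\kappa=3$ and $\psi=\Omega$. The prime number theorem in the form $\sum_{j\le y}(-1)^{\Omega(j)}\ll ye^{-c\sqrt{\log y}}$ gives $R\ll_A(\log n)^{-A}$ for every $A$.

On the other hand, $\E(-1)^S=\prod_{p\le n}(p-1)/(p+1)\to0$. So the total variation distance between $\Omega(X)$ and $S$ is at least $1/2-o(1)$. By Chebyshev's inequality, $S$ also has an odd atom of mass $\gg\ell^{-1/2}$. Therefore $\dk(\Omega(X),S)\gg\ell^{-1/2}$, which is the order of the upper bound in Theorem \ref{t:transfer}.

\begin{thebibliography}{99}
\bibitem{An} J. Andreevski. A joint local limit theorem for prime divisor counting functions. arXiv:2610.28328.
\bibitem{Ar} R. Arratia. On the amount of dependence in the prime factorization of a uniform random integer. In \emph{Contemporary Combinatorics}, Bolyai Soc. Math. Stud. 10 (2002), 29--91.
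\bibitem{Be} V. Bentkus. A Lyapunov-type bound in $\R^d$. \emph{Theory Probab. Appl.} 49 (2005), 311--323.
\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.
\bibitem{Bo} S. G. Bobkov. Berry--Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances. \emph{Probab. Theory Related Fields} 170 (2018), 229--262.
\bibitem{CR} D. Charamaras and F. K. Richter. Asymptotic independence of $\Omega(n)$ and $\Omega(n+1)$ along logarithmic averages. arXiv:2412.17583.
\bibitem{CJY} L. H. Y. Chen, A. Jaramillo and X. Yang. A probabilistic approach to the Erd\H{o}s--Kac theorem for additive functions. arXiv:2102.05094.
\bibitem{CJY2} L. H. Y. Chen, A. Jaramillo and X. Yang. A generalized Kubilius--Barban--Vinogradov bound for prime multiplicities. arXiv:2111.07361.
\bibitem{CS} L. H. Y. Chen and Q.-M. Shao. A non-uniform Berry--Esseen bound via Stein's method. \emph{Probab. Theory Related Fields} 120 (2001), 236--254.
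\bibitem{El} P. D. T. A. Elliott. \emph{Probabilistic Number Theory I, II}. Springer, 1979--1980.
\bibitem{EK} P. Erd\H{o}s and M. Kac. The Gaussian law of errors in the theory of additive number theoretic functions. \emph{Amer. J. Math.} 62 (1940), 738--742.
\bibitem{Fo} K. Ford. Poisson approximation of prime divisors of shifted primes. arXiv:2408.03803.
\bibitem{Gol} S. Goldstein. Maximal coupling. \emph{Z. Wahrsch. Verw. Gebiete} 46 (1979), 193--204.
\bibitem{Gor} O. Gorodetsky. A Kubilius model for sieve-theoretic sequences. arXiv:2608.14190.
\bibitem{Ha} A. J. Harper. Two new proofs of the Erd\H{o}s--Kac theorem, with bound on the rate of convergence, by Stein's method for distributional approximations. \emph{Math. Proc. Cambridge Philos. Soc.} 147 (2009), 95--114.
\bibitem{IK} H. Iwaniec and E. Kowalski. \emph{Analytic Number Theory}. Amer. Math. Soc., 2004.
\bibitem{Ko} D. Koukoulopoulos. \emph{The Distribution of Prime Numbers}. Amer. Math. Soc., 2019.
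\bibitem{Ku} J. Kubilius. \emph{Probabilistic Methods in the Theory of Numbers}. Amer. Math. Soc., 1964.
\bibitem{Mc} A. Ma\v{c}iulis. The exact order of the convergence rate in the central limit theorem for additive functions. \emph{Lithuanian Math. J.} 33 (1993).
\bibitem{Mg} A. P. Mangerel. On the bivariate Erd\H{o}s--Kac theorem and correlations of the M\"obius function. \emph{Math. Proc. Cambridge Philos. Soc.} 169 (2020).
\bibitem{Ms} E. Manstavi\v{c}ius. On the estimation of the remainder term in integral asymptotic laws for arithmetic functions (Russian). \emph{Litovsk. Mat. Sb.} 12 (1972), no. 1.
\bibitem{Na} T. Nagell. \emph{Introduction to Number Theory}. Wiley, 1951.
\bibitem{Ra} M. Radziwi\l\l. On large deviations of additive functions. arXiv:0909.5274.
\bibitem{RT} A. R\'enyi and P. Tur\'an. On a theorem of Erd\H{o}s--Kac. \emph{Acta Arith.} 4 (1958), 71--84.
\bibitem{Ta} M. Tanaka. On the number of prime factors of integers. \emph{Japan. J. Math.} 25 (1955), 1--20.
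\bibitem{Te} G. Tenenbaum. Crible d'\'Eratosth\`ene et mod\`ele de Kubilius. In \emph{Number Theory in Progress}, Vol. 2, de Gruyter, 1999, 1099--1129.
\bibitem{TF} Zh. Toleuov and A. S. Fainleib. A refinement of a limit theorem for additive functions defined on the values of a polynomial of certain sequences (Russian). \emph{Litovsk. Mat. Sb.} 11 (1971), no. 2.
\bibitem{Yi} F. Yip. Multivariate and quantitative Erd\H{o}s--Kac laws for Beatty sequences. arXiv:2602.04875.
\end{thebibliography}
\end{document}
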